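\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{tikz}
\usepackage{hyperref}
\usepackage[lmargin=90pt,rmargin=90pt,tmargin=100pt,bmargin=90pt]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cM}{\mathcal{M}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{\bf Erasing one edge per face shows that the large $N$ factorization fails for random tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\bigskip

\begin{abstract}
Gurau, Joos and Sudakov proved that the multi-trace expectations of a Gaussian random tensor with $D\ge 3$ indices need not factorize at large $N$, and that almost every large edge $D$-colored graph yields a counterexample.

We give a short counting proof of their theorem, including its explicit bounds. It rests on one observation: an edge erased from a cycle can be recovered, because it joins the two ends of the remaining path. A graph that has a Wick pairing with many faces is therefore determined by that pairing and half of its own edges, and few graphs have so short a description.
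\end{abstract}

\hrule\bigskip

\section{Introduction}

Random tensors \cite{RTM} extend random matrices to arrays with $D\ge 3$ indices. Their basic observables, the trace invariants, are indexed by graphs with $D$ edge colors. The Gaussian expectation of such an invariant is a sum over Wick pairings, in which each pairing is weighted by one factor of the size $N$ for every \emph{face} it creates. Questions about the large $N$ limit thus become questions about how many faces a pairing can have.

\paragraph{Large $N$ factorization and its failure.}
For Gaussian matrices, the expectation of a product of trace invariants agrees at leading order with the product of the expectations. Collins, Gurau and Lionni \cite{CGL} conjectured the same for Gaussian tensors. Gurau, Joos and Sudakov \cite{GJS} showed that factorization fails for every $D\ge3$, and that the failure is typical among large graphs.

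Explicit examples came later. Berthold and Keppler \cite{BK} found by computer the smallest ones for real tensors with $D=3$. These have $16$ vertices, and their variance has the same order in $N$ as their squared mean. An explicit complex example is due to Carrozza, Chevrier and Lionni; see the account in \cite{Smith}. Individual examples do not give the statement about almost all graphs, for which the only earlier proof we know is the original one.

\paragraph{The main contribution of this paper.}
The heart of the theorem of \cite{GJS} is that most graphs on $2n$ vertices have no pairing with $Dn/2$ or more faces. This is proved in Propositions~2 and~3 of that paper in several stages. One finds the law of the length of a cycle in the union of two random matchings, and bounds an exponential moment of the number of cycles by induction and Chebyshev's sum inequality. One then applies Markov's inequality, and sums over the ways of sharing the faces among the colors and over the pairings.

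We replace these stages by a single injection: \emph{erase one edge from each of $\lceil Dn/2\rceil$ faces and record what is left}. The injection treats all colors at once and requires no information on the distribution of cycles. Counting its possible values gives the whole theorem, with slightly better constants.

The reduction to the threshold $Dn/2$, which we reprove in one paragraph, comes from \cite{GJS}. So does the idea of studying a typical graph while allowing for every possible pairing. Counting objects through short descriptions is a standard method, surveyed in \cite{MMR}, and our description is a relative of the classical fact that a permutation of $n$ points with $f$ cycles is a product of $n-f$ transpositions.

\section{Notation and main theorem}

\paragraph{Tensors and trace invariants.}
Our notation follows \cite{GJS}. Let $\cM_n$ be the set of perfect matchings of $\{1,\dots,2n\}$, so that $|\cM_n|=1\cdot3\cdots(2n-1)$. An \emph{edge $D$-colored graph} on $2n$ vertices is a tuple $\bM=(M^1,\dots,M^D)$ of such matchings, where the edges of $M^c$ carry the color $c$. Each graph has $Dn$ edges. As in \cite{GJS}, vertices and colors are labelled, so there are $|\cM_n|^D$ graphs.

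For a real tensor $T_{a^1\dots a^D}$ with indices in $\{1,\dots,N\}$, the \emph{trace invariant} of $\bM$ is
\[
 \Tr_{\bM}(T)=\sum_{a}\;\prod_{i=1}^{2n}T_{a_i^1\dots a_i^D}\;
 \prod_{c=1}^D\;\prod_{\{j,l\}\in M^c}\delta_{a_j^ca_l^c}\;.
\]
The invariant of a disjoint union $\bM_1\sqcup\bM_2$ is the product of the two invariants.

\paragraph{Gaussian random tensors.}
Let the entries of $T$ be independent centered Gaussians of variance $N^{-\nu}$; the value of $\nu$ plays no role. For a \emph{pairing} $M^0\in\cM_n$, let $G(M^0,\bM)$ be the graph $\bM$ with the edges of $M^0$ added in a new color $0$. For each $c\in\{1,\dots,D\}$, the edges of colors $0$ and $c$ form vertex-disjoint cycles, two parallel edges counting as a cycle. We call these cycles \emph{faces}, and write $F_n(M^0,\bM)$ for their total number over all $c$. Every edge of $\bM$ lies on exactly one face.

In Wick's formula, each face leaves one index to be summed freely. Hence
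\begin{equation}\label{eq:wick}
 \Braket{\Tr_{\bM}(T)}=N^{-\nu n}\sum_{M^0\in\cM_n}N^{F_n(M^0,\bM)}\;.
\end{equation}

\paragraph{Cumulants and large $N$ factorization.}
Let $\bM$ be connected. The second cumulant of its invariant is the variance $\Braket{\Tr_{\bM}(T)^2}-\Braket{\Tr_{\bM}(T)}^2$. When \eqref{eq:wick} is applied to $\bM\sqcup\bM$, the subtraction removes the pairings with no edge between the two copies, leaving
\begin{equation}\label{eq:cum}
 \Braket{\Tr_{\bM}(T)\Tr_{\bM}(T)}_{\rm con.}
 =N^{-2\nu n}\sum_{\substack{M^0\in\cM_{2n}\\ G(M^0,\bM\sqcup\bM)\text{ connected}}}
 N^{F_{2n}(M^0,\bM\sqcup\bM)}\;.
\end{equation}
All terms in \eqref{eq:wick} and \eqref{eq:cum} are positive, so the order in $N$ of each sum is the largest number of faces occurring in it. This number is the \emph{Gaussian scaling}. Large $N$ factorization requires it to be strictly subadditive over connected components. In particular, the scaling in \eqref{eq:cum} would have to be less than twice the scaling in \eqref{eq:wick}.

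\begin{theorem}[Main Theorem; cf.\ {\cite[Theorem~1]{GJS}}]\label{thm:main}
Let $D\ge3$ and suppose that
\begin{equation}\label{eq:hyp}
 (D-2)\ln n\ge 3D\;.
\end{equation}
Then all but a fraction of at most $(2/e)^n$ of the edge $D$-colored graphs on $2n$ vertices have a connected component $\bM_\rho$, on $2n_\rho$ vertices say, with
\begin{equation}\label{eq:main}
 \max_{\substack{M^0\in\cM_{2n_\rho}\\ G(M^0,\bM_\rho\sqcup\bM_\rho)\text{ connected}}}
 F_{2n_\rho}(M^0,\bM_\rho\sqcup\bM_\rho)
 \;\ge\; Dn_\rho\;>\;2\max_{M^0\in\cM_{n_\rho}}F_{n_\rho}(M^0,\bM_\rho)\;.
\end{equation}
For this component, $\Braket{\Tr_{\bM_\rho}(T)\Tr_{\bM_\rho}(T)}_{\rm con.}$ has strictly larger order in $N$ than $\Braket{\Tr_{\bM_\rho}(T)}^2$. Thus the Gaussian scaling is not subadditive, and large $N$ factorization fails.

In particular, a fraction of at least $1-\epsilon$ of the graphs have such a component whenever $\epsilon>0$ and $n\ge2$ satisfy
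\begin{equation}\label{eq:GJS}
 n>\frac{\ln(\sqrt{2e}/\epsilon)}{\ln(e/2)}
 \qquad\text{and}\qquad
 \frac{(D-2)n}{2}>(D\ln7-\ln2)\,\frac{n}{\ln n}+D\;.
\end{equation}
\end{theorem}

The conditions \eqref{eq:GJS} are those of \cite{GJS}. For $D=3$ they force $n>7^6/4>29000$, whereas \eqref{eq:hyp} holds for $n\ge 8104$.

\section{Proof of the main theorem}

Call a graph $\bM$ on $2n$ vertices \emph{exceptional} if $F_n(M^0,\bM)\ge Dn/2$ for some pairing $M^0$. We first check that every other graph has a component satisfying \eqref{eq:main}, and then count the exceptional graphs.

\paragraph{A sufficient condition for non-factorization.}
Suppose that $\bM$ is not exceptional. Then one of its components $\bM_\rho$ is not exceptional, since otherwise the union of optimal pairings of the components would have at least $\sum_\rho Dn_\rho/2=Dn/2$ faces. This gives the strict inequality in \eqref{eq:main}. For the other inequality, pair each vertex of $\bM_\rho$ with its twin in the second copy. The resulting graph is connected, and each of the $Dn_\rho$ edges of $\bM_\rho$ forms a face with its twin and two edges of the pairing.

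\paragraph{Erasing one edge per face.}
It remains to see that exceptional graphs are rare.

\begin{proposition}\label{prop:count}
Among the edge $D$-colored graphs on $2n$ vertices, the fraction of exceptional ones is at most
\[
 \Big(\frac2e\Big)^{n}\Big(\frac{e^{3D}}{n^{D-2}}\Big)^{n/2}\;.
\]
\end{proposition}

\begin{proof}
For each exceptional graph $\bM$, choose a pairing $M^0$ with at least $Dn/2$ faces. Select $\lceil Dn/2\rceil$ of these faces and erase one edge of $\bM$ from each. Let $S$ be the set of the $k=\lfloor Dn/2\rfloor$ remaining edges of $\bM$, with their colors.

\emph{The pair $(M^0,S)$ determines $\bM$.} Indeed, $M^0$ and the edges of color $c$ in $S$ form a vertex-disjoint union of cycles and paths, and the erased edges of color $c$ are recovered by joining the two ends of each path (Figure~\ref{fig:erase}).

There are $D\binom{2n}{2}\le 2Dn^2$ possible colored edges. Since $x^k/k!\le e^x$ for $x\ge0$, the number of possible sets $S$ is at most
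\[
 \frac{(2Dn^2)^k}{k!}=(4n)^k\,\frac{(Dn/2)^k}{k!}\le(4en)^{Dn/2}\;.
\]
There are $|\cM_n|$ possible pairings $M^0$ and $|\cM_n|^D$ graphs in all. By concavity of the logarithm on each interval $[2j-2,2j]$,
\[
 \ln|\cM_n|=\sum_{j=1}^n\ln(2j-1)\ge\frac12\int_0^{2n}\ln x\,dx=n\ln\frac{2n}{e}\;.
\]
The fraction of exceptional graphs is therefore at most
\[
 \frac{|\cM_n|\,(4en)^{Dn/2}}{|\cM_n|^{D}}
 \le(4en)^{Dn/2}\Big(\frac{e}{2n}\Big)^{(D-1)n}
 =\Big(\frac2e\Big)^{n}\Big(\frac{e^{3D}}{n^{D-2}}\Big)^{n/2}\;.\qedhere
\]
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
 \foreach \a in {0,120,240} \draw[dashed,very thick] (\a:1) -- (\a+60:1);
 \foreach \a in {60,180,300} \draw[red,very thick] (\a:1) -- (\a+60:1);
 \foreach \a in {0,60,120,180,240,300} \filldraw (\a:1) circle (2.5pt);
 \draw[<->,thick] (1.7,0) -- (3.3,0);
 \begin{scope}[shift={(5,0)}]
  \foreach \a in {0,120,240} \draw[dashed,very thick] (\a:1) -- (\a+60:1);
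  \foreach \a in {180,300} \draw[red,very thick] (\a:1) -- (\a+60:1);
  \foreach \a in {0,60,120,180,240,300} \filldraw (\a:1) circle (2.5pt);
 \end{scope}
\end{tikzpicture}
\end{center}
\caption{A face before and after one edge of $\bM$ is erased. The edges of $M^0$ are dashed. The ends of the path locate the missing edge.}\label{fig:erase}
\end{figure}

\paragraph{Most graphs yield a counterexample.}
Condition \eqref{eq:hyp} says that $e^{3D}\le n^{D-2}$, so by Proposition~\ref{prop:count} the exceptional graphs make up a fraction of at most $(2/e)^n<1$. All the other graphs have a component satisfying \eqref{eq:main}, and the comparison of orders in $N$ follows from \eqref{eq:wick} and \eqref{eq:cum}.

Finally, assume \eqref{eq:GJS}. Its first inequality gives $(2/e)^n<\epsilon$. Its second gives
\[
 (D-2)\ln n>2D\ln7-2\ln2>3.8\,D-1.4>3D\;,
\]
so \eqref{eq:hyp} holds. This completes the proof of Theorem~\ref{thm:main}. \qed

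\paragraph{Two variants of the count.}
Neither of the following remarks is needed for the theorem.

First, the same injection recovers the typical Gaussian scaling $(1+o(1))n$ of \cite[Proposition~3]{GJS}. If some pairing has at least $t\ge0$ faces, we may erase $\lceil t\rceil$ edges and keep $k\le Dn-t$. The number of possible sets $S$ is then at most $(2n)^k(Dn)^k/k!\le(2n)^{Dn-t}e^{Dn}$, so the graphs with such a pairing make up a fraction of at most $e^{(2D-1)n}(2n)^{n-t}$. Take $t=n+2Dn/\ln(2n)$, and use $M^0=M^1$ for a lower bound. All but a fraction of at most $e^{-n}$ of the graphs then satisfy
\[
 n\le\max_{M^0\in\cM_n}F_n(M^0,\bM)<n+\frac{2Dn}{\ln(2n)}\;.
\]

Second, for complex tensors all matchings join $n$ black vertices to $n$ white ones. There are $n!\ge(n/e)^n$ matchings and $Dn^2$ possible colored edges. The fraction of exceptional graphs is thus at most
\[
 (2en)^{Dn/2}\Big(\frac en\Big)^{(D-1)n}=e^{-n}\Big(\frac{(2e^3)^{D}}{n^{D-2}}\Big)^{n/2}\;,
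\]
which again tends to zero for $D\ge3$. For the remaining graphs, \eqref{eq:main} holds for some component, with black and white exchanged in the second copy. This exchange corresponds to taking the complex conjugate of the invariant.

\begin{thebibliography}{9}

\bibitem{RTM}
R.~Gurau, \emph{Random Tensors}. Oxford University Press, 2017.

\bibitem{CGL}
B.~Collins, R.~Gurau, and L.~Lionni, ``Free cumulants and freeness for unitarily invariant random tensors,'' arXiv:2410.00908, 2024.

\bibitem{GJS}
R.~Gurau, F.~Joos, and B.~Sudakov, ``The large $N$ factorization does not hold for arbitrary multi-trace observables in random tensors,'' \emph{Lett. Math. Phys.}, vol.~115, no.~4, art.~93, 2025. arXiv:2506.15362.

\bibitem{BK}
J.~Berthold and H.~Keppler, ``Low order maximally single-trace graphs as the first counterexamples to large $N$ factorization in random tensors,'' arXiv:2603.08638, 2026.

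\bibitem{Smith}
B.~Smith, ``Radially reducing random tensors for non-melonic cumulants and melonic factorization,'' arXiv:2611.39278, 2026.

\bibitem{MMR}
P.~Morin, W.~Mulzer, and T.~Reddad, ``Encoding arguments,'' \emph{ACM Comput. Surv.}, vol.~50, no.~3, art.~46, 2017.

\end{thebibliography}

\end{document}
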